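\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gs}{g_\mathrm{s}}
\DeclareMathOperator*{\ext}{ext}

\begin{document}

\begin{center}
{\Large\textbf{The Hesse potential and the topological string\\[1mm] at arbitrary genus}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{ABSTRACT}\end{center}
\begin{quotation}\noindent
The Hesse potential of four-dimensional $N=2$ supergravity is evaluated to all orders in the Weyl background, for an arbitrary prepotential and with non-holomorphic corrections included. Its terms holomorphic in the topological string coupling $\gs$ satisfy the full holomorphic anomaly equation at every genus if and only if the effective action satisfies one closed equation. The general solution is given in terms of one-particle irreducible graphs. Among universal polynomial expressions, these graphs provide the only completion of the one-loop term $\ln\det N$ that is compatible with electric/magnetic duality. Earlier results of this kind reached genus three. The terms with mixed powers of $\gs$ and $\bar g_\mathrm{s}$ follow from a duality covariant flow equation, which interpolates between the BPS entropy and the Hesse potential. They are required by a discrete chiral symmetry and, in $N=4$ models, by the dyon degeneracies. For the FHSV and STU models, duality invariant actions are constructed to all orders.
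\end{quotation}

\section{Introduction}

The couplings of $N=2$ vector multiplets to the square of the Weyl tensor are encoded in a function $F+2\ii\Omega$, where $F$ is the classical prepotential. These couplings are related to the free energies of the topological string \cite{BCOV,AGNT}, but the two cannot be identified term by term. The moduli of the effective action transform under electric/magnetic duality in a way that depends on $\Omega$, whereas those of the topological string transform classically \cite{CdWM08}. The Hesse potential is a Legendre transform of the effective action which also serves as the free energy of BPS black holes \cite{CdWKM}. Its variables do transform classically, so it is the natural place to look for the topological string.

Cardoso, de Wit and Mahapatra \cite{CdWM10} computed the Hesse potential to second order in the Weyl background for a class of models with S- and T-duality, and to third order for heterotic $N=4$ models. They found terms holomorphic in the topological string coupling $\gs$, and terms with mixed powers of $\gs$ and $\bar g_\mathrm{s}$. In two examples the former agreed with the topological string at genus $g\leq2$, up to an undetermined normalization. They expected the agreement to be general. They left open whether the mixed terms are really present, or whether the Hesse potential might coincide with the topological string.

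The first of these issues has been pursued further. For a Wilsonian action the duality covariant couplings satisfy, at all genera, the holomorphic anomaly equation without its second-derivative term \cite{dW96,CdWM12,CM15}. The full equation requires a non-holomorphic $\Omega$. In \cite{CdWM14} the Hesse potential of a general model was expanded in tree graphs to fourth order, and a term $\alpha\ln\det N$ was added to $\Omega$, where $N_{IJ}=2\,\mathrm{Im}\,F_{IJ}$. Completing this term by iteration led to the full anomaly equation for $g\leq3$, and the general statement was put forward as a conjecture. In \cite{CM15} the equation was related to an integrability condition, which was worked out for $\alpha\neq0$ at genus two (see \cite{CM19} for a review). The Wilsonian action of the STU model was determined to fifth order in \cite{CdWM19}. To our knowledge, genus three is the highest order at which the full anomaly equation has been obtained from an effective action.

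Here we treat all orders at once, without assuming any symmetry of the model. We find a closed equation for the effective action, \eqref{eq:closed}, that is necessary and sufficient for the terms of the Hesse potential holomorphic in $\gs$ to satisfy the full anomaly equation. It includes the genus-one term that depends on the Euler number, and we give its general solution. We then prove that, within a precisely defined class of universal expressions, duality alone selects this solution once the term $\alpha\ln\det N$ is present. This extends the construction of \cite{CdWM14} to every genus and shows that it is unique in that class.

The mixed terms are governed by a covariant first-order flow equation, \eqref{eq:flow}. It allows us to answer the closing question of \cite{CdWM10}. There is precisely one action whose Hesse potential has no mixed terms and reproduces a given topological string. However, when the genus-one free energy is not constant, this action violates a discrete chiral symmetry. In $N=4$ models it also disagrees with the microscopic entropy.

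Some of the tools are well known. The Feynman rules that solve the anomaly equation go back to \cite{BCOV}, and their version in homogeneous coordinates to \cite{ABK,GKMW}; a recent rigorous account is \cite{DK}. The passage from connected to one-particle irreducible (1PI) graphs is standard, and \eqref{eq:closed} is an analogue of the exact renormalization group equation of \cite{Wetterich,Morris}. All our results concern formal power series in the Weyl background. We make no claim about their convergence. As in the papers quoted above, the non-local Lagrangian that belongs to a non-holomorphic $\Omega$ is not constructed.

Section \ref{sec:hesse} collects the definitions, and in section \ref{sec:legendre} we perform the Legendre transform and derive the flow equation. Section \ref{sec:hol} deals with the terms holomorphic in $\gs$, and section \ref{sec:duality} contains the uniqueness proof. The mixed terms are the subject of section \ref{sec:mixed}. In section \ref{sec:models} we turn to the $N=4$, FHSV and STU models.

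\section{The Hesse potential}
\label{sec:hesse}

Throughout, $F(Y)$ is the classical prepotential, holomorphic and homogeneous of degree two in $Y^I$, $I=0,\ldots,n$. Subscripts denote derivatives. We work in a region where $N_{IJ}=-\ii(F_{IJ}-\bar F_{IJ})$ has an inverse $N^{IJ}$. This matrix is a K\"ahler metric with potential
\begin{equation}
\cH^{(0)}=-\ii(\bar Y^IF_I-Y^I\bar F_I)=N_{IJ}Y^I\bar Y^J\,,
\end{equation}
and $D_I$ denotes its Levi-Civita connection. The corrections to the action are contained in the real series
\begin{equation}
\Omega(Y,\bar Y)=\sum_{g\geq1}\Upsilon^g\,\Omega^{(g)}(Y,\bar Y)\,.
\end{equation}
The Weyl background $\Upsilon$, which equals $-64$ at a BPS horizon, is treated as a real formal parameter. The $\Omega^{(g)}$ are real analytic, so that $Y$ and $\bar Y$ can be shifted independently. Constant signs inside logarithms are ignored.

We say that a function has type $(m,\bar m)$ when it is homogeneous of degree $-m$ in $Y$ and $-\bar m$ in $\bar Y$. Since $\gs\propto1/Y^0$, such a function is proportional to $\gs^m\bar g_\mathrm{s}^{\bar m}$. For instance, $N_{IJ}$, $F_{IJK}$ and $\bar F_{IJK}$ have types $(0,0)$, $(1,0)$ and $(0,1)$. Each $\Omega^{(g)}$ is taken to be a sum of terms with integers $m,\bar m\geq0$ and $m+\bar m=2g-2$. A constant multiple of $\ln|Y^0|^2$ is allowed in $\Omega^{(1)}$ and is counted as type $(0,0)$. For a series $A$ we write $A^{[m,\bar m]}$ for its part of a given type, and $A^\mathrm{h}$ for the sum of the terms with $\bar m=0$. The latter are the terms holomorphic in $\gs$; they need not be holomorphic in the moduli. A term is called mixed when $m,\bar m>0$.

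Decompose the period vector into real and imaginary parts,
\begin{equation}
Y^I=\tfrac12(\phi^I+\ii u^I)\,,\qquad F_I+2\ii\Omega_I=\tfrac12(\chi_I+\ii v_I)\,.
\end{equation}
The Hesse potential, and the BPS entropy $\pi\Sigma$ for charges $(p^I,q_I)$, are given by \cite{CdWKM,CdWM10}
\begin{align}
\cH(\phi,\chi)&=\ext_u\big\{4\,\mathrm{Im}\,F+4\Omega-\chi_Iu^I\big\}\,,\label{eq:H}\\
\Sigma(p,q)&=\ext_{\phi,\chi}\big\{\cH-q_I\phi^I+p^I\chi_I\big\}
=\ext_\phi\big\{4\,\mathrm{Im}\,F+4\Omega-q_I\phi^I\big\}\Big\vert_{u=p}\,.\label{eq:Sigma}
\end{align}
Here `ext' denotes the value at the stationary point that reduces to the classical one for $\Upsilon=0$. In terms of the deviation $x$ from the classical point, our stationarity conditions take the form $x=O(\Upsilon)+O(x^2)$. They have precisely one solution $x=O(\Upsilon)$, which is found by iteration.

We express both functions in duality covariant variables $\cY^I$, denoted by $\tilde Y^I$ in \cite{CdWM10}. They are defined by means of the classical period vector,
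\begin{equation}
\label{eq:cY}
(\phi^I,\chi_I)=2\,\mathrm{Re}\big(\cY^I,F_I(\cY)\big)\ \ \text{for }\cH\,,\qquad
(p^I,q_I)=2\,\mathrm{Im}\big(\cY^I,F_I(\cY)\big)\ \ \text{for }\Sigma\,.
\end{equation}
A duality acts on the full period vector by a real symplectic rotation, and leads to new functions $\tilde F$ and $\tilde\Omega$. Since $d\cH=v_I\,d\phi^I-u^Id\chi_I$, this is equivalent to the statement that $\cH$ transforms as a function, while $\cY$ transforms classically. We use this statement to define $\tilde\Omega$, and we only consider frames in which $\tilde F$ exists. The action is invariant when $\tilde F=F$ and $\tilde\Omega=\Omega$. In that case $\Omega$ satisfies non-linear conditions such as those of \cite{CdWM08,CdWM10}.

\section{The Legendre transform to all orders}
\label{sec:legendre}

Unless indicated otherwise, $F$, $N$ and their derivatives are now evaluated at $(\cY,\bar\cY)$. Define
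\begin{align}
W(x)&=F(\cY+x)-F-F_Ix^I-\tfrac12F_{IJ}x^Ix^J\,,\nonumber\\
V(x,\bar x)&=4\,\Omega(\cY+x,\bar\cY+\bar x)-2\ii W(x)+2\ii\bar W(\bar x)\,.
\end{align}
In \eqref{eq:H} the variables $Y$ and $\cY$ have the same real part, so that $Y=\cY+x$ and $\bar Y=\bar\cY-x$. In \eqref{eq:Sigma} they have the same imaginary part, so that $Y=\cY+x$ and $\bar Y=\bar\cY+x$. In both cases the classical terms linear in $x$ cancel by \eqref{eq:cY}. Using $Y^IF_I=2F$ for the constant terms, one obtains
\begin{align}
\cH&=\cH^{(0)}+\ext_x\big\{N_{IJ}x^Ix^J+V(x,-x)\big\}\,,\nonumber\\
\Sigma&=-\cH^{(0)}+\ext_x\big\{N_{IJ}x^Ix^J+V(x,x)\big\}\,.\label{eq:HS}
\end{align}

These two expressions belong to a family labeled by a real parameter $t$. Consider
\begin{equation}
\label{eq:A}
\mathcal{A}_t=N_{IJ}\big(\xi^I\xi^J+\bar\xi^I\bar\xi^J-2t\,\xi^I\bar\xi^J\big)+V(x,\bar x)\,,\qquad
x=\xi-t\bar\xi\,,\quad\bar x=\bar\xi-t\xi\,,
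\end{equation}
and let $\cG_t(\cY,\bar\cY)$ be its value on the unique solution of
\begin{equation}
\label{eq:tree}
2N_{IJ}\xi^J=-\frac{\partial V}{\partial x^I}\,,\qquad
2N_{IJ}\bar\xi^J=-\frac{\partial V}{\partial\bar x^I}\,.
\end{equation}
The derivatives of $\mathcal{A}_t$ with respect to $\xi$ and $\bar\xi$ are linear combinations of these equations, so $\mathcal{A}_t$ is stationary on the solution. For $t=\pm1$ we have $\bar x=\mp x$, and the first term of \eqref{eq:A} equals $N_{IJ}x^Ix^J$. Therefore
\begin{equation}
\cH=\cH^{(0)}+\cG_1\,,\qquad\Sigma=-\cH^{(0)}+\cG_{-1}\,.
\end{equation}
The first step of the iteration gives
\begin{equation}
\label{eq:second}
\cG_t=4\Omega-4N^{IJ}\big(\Omega_I\Omega_J+\Omega_{\bar I}\Omega_{\bar J}-2t\,\Omega_I\Omega_{\bar J}\big)+O(\Omega^3)\,.
\end{equation}
All further terms are products of $N^{IJ}$, of third and higher derivatives of $F$ and $\bar F$, and of derivatives of $\Omega$. Hence $\cG_t$ contains the same kinds of types as $\Omega$. Its coefficient of $\Upsilon^g$ equals $4\Omega^{(g)}$ plus an expression in the $\Omega^{(r)}$ with $r<g$. It follows that, for every $t$, the map $\Omega\mapsto\cG_t$ is a bijection on the series described in section \ref{sec:hesse}.

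Because of stationarity we can differentiate $\cG_t$ at fixed $\xi$ and $\bar\xi$. With the help of \eqref{eq:tree}, the $t$-derivative equals $(-2+4)N_{IJ}\xi^I\bar\xi^J$. For the $\cY$-derivative we use
\begin{equation}
\label{eq:dV}
\partial_IN_{JK}=-\ii F_{IJK}\,,\qquad
\partial_IV=\frac{\partial V}{\partial x^I}+\ii F_{IJK}x^Jx^K\,.
\end{equation}
The terms $F_{IJK}\xi^J\xi^K$ and $F_{IJK}\xi^J\bar\xi^K$ cancel, and we are left with
\begin{equation}
\label{eq:flow}
\frac{\partial\cG_t}{\partial t}=2N_{IJ}\xi^I\bar\xi^J\,,\qquad
\partial_I\cG_t=-2N_{IJ}\xi^J-\ii(1-t^2)F_{IJK}\bar\xi^J\bar\xi^K\,.
\end{equation}
The second equation and its conjugate determine $\xi$ in terms of $\cG_t$. The first one is then a closed flow equation, in which $\Omega$ no longer appears. Its right-hand side at order $\Upsilon^g$ involves only lower orders of $\cG_t$. Thus the value of $\cG_t$ at one $t$ fixes it for all $t$, by integrating polynomials.

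Under duality $N_{IJ}$ transforms as a hermitian metric and $F_{IJK}$ as a holomorphic tensor, with the Jacobian $\mathcal{J}=\partial\tilde\cY/\partial\cY$. The equations \eqref{eq:flow} keep their form when $\bar\xi$ transforms with $\mathcal{J}$ and $\xi$ with $\bar{\mathcal{J}}$. As $\cG_1$ transforms as a function, uniqueness of the flow leads to our first result.

\medskip\noindent
\emph{Every $\cG_t$ transforms as a function under duality. The action is invariant if and only if $\cG_t$ is invariant for one value of $t$, and then it is invariant for all $t$. The Hesse potential and the entropy follow to all orders from $\cG_0$ by integrating \eqref{eq:flow}.}
\medskip

For example, put $\cG_0=4G$ and $w^I=N^{IJ}G_{\bar J}$. Then $\bar\xi=-2w$ in lowest order, and \eqref{eq:flow} yields
\begin{align}
\cG_t={}&4G+8t\,w^IG_I+8t^2\big[w^Iw^JD_IG_J+w^I\bar w^JG_{I\bar J}+\mathrm{c.c.}\big]\nonumber\\
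&+8\big(t-\tfrac13t^3\big)\big[\ii F_{IJK}w^Iw^Jw^K+\mathrm{c.c.}\big]+O(G^4)\,.\label{eq:third}
\end{align}
Each term is a function under duality, and by \eqref{eq:flow} this persists in all orders. When $\Omega$ is harmonic, $\mathcal{A}_0$ splits into two conjugate parts, and so does $\cG_0$. It thus plays the role of the `almost harmonic' function singled out in \cite{CdWM14}.

\section{The terms holomorphic in $\gs$}
\label{sec:hol}

Only non-negative types occur in \eqref{eq:tree}, so the projection $A\mapsto A^\mathrm{h}$ respects products. It commutes with $\partial_I$, and it annihilates every anti-holomorphic derivative of $\Omega$ and every coefficient of $\bar W$. Consequently $\bar\xi^\mathrm{h}=0$, and $\cG_t^\mathrm{h}$ does not depend on $t$. We define
\begin{equation}
\Gamma=\Omega^\mathrm{h}\,,\qquad 4h=\cG_t^\mathrm{h}\,,\qquad h=\sum_{g\geq1}\Upsilon^gh^{(g)}\,.
\end{equation}
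Projecting \eqref{eq:A} and \eqref{eq:tree} gives
\begin{equation}
\label{eq:h}
4h(\cY,\bar\cY)=\ext_x\big\{N_{IJ}x^Ix^J-2\ii W(x)+4\Gamma(\cY+x,\bar\cY)\big\}\,.
\end{equation}
Hence the Hesse potential and the entropy contain the same series $h$, which determines $\Gamma$ and is determined by it. Since dualities preserve types, $h$ transforms as a function.

The holomorphic anomaly equations for $h$ read
\begin{align}
h^{(1)}&=\omega^{(1)}+\bar\omega^{(1)}+\alpha\ln\det N+\beta\ln\cH^{(0)}\,,\label{eq:g1}\\
\partial_{\bar I}h^{(g)}&=\ii\bar F_I{}^{JK}\Big(\sum_{r=1}^{g-1}h^{(r)}_Jh^{(g-r)}_K-2\alpha\,D_Jh^{(g-1)}_K\Big)\,,\qquad g\geq2\,.\label{eq:hae}
\end{align}
Here $\omega^{(1)}$ is holomorphic, $\alpha$ and $\beta$ are real constants, and indices are raised with $N^{IJ}$. The normalization is that of \cite{CdWM14,CM15}. For a Calabi-Yau three-fold of Euler number $\chi_\mathrm{E}$ one has $\beta=2\alpha(1-\chi_\mathrm{E}/24)$. The functions $(-2\alpha)^{-g}h^{(g)}$ then satisfy the equations of \cite{BCOV}, written in homogeneous coordinates \cite{GKMW,DK}. We keep $\alpha$ and $\beta$ arbitrary. Multiplying by $\Upsilon^g$ and summing, we obtain
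\begin{align}
h_{\bar I}={}&\ii\bar F_I{}^{JK}h_Jh_K\nonumber\\
&+\Upsilon\Big\{\bar\omega^{(1)}_{\bar I}+\ii\alpha\bar F_{IJK}\big(N^{JK}-2N^{JL}N^{KM}D_Lh_M\big)+\beta\,\frac{N_{IJ}\cY^J}{\cH^{(0)}}\Big\}\,.\label{eq:haesum}
\end{align}

We now translate this equation into one for $\Gamma$. Let $Y=\cY+x$ be the stationary point of \eqref{eq:h}. Differentiating \eqref{eq:h} at fixed $x$, and using \eqref{eq:dV} and $\partial_{\bar I}N_{JK}=\ii\bar F_{IJK}$, we find
\begin{equation}
\label{eq:id1}
Y^I=\cY^I-2N^{IJ}h_J\,,\qquad
h_{\bar I}=\ii\bar F_I{}^{JK}h_Jh_K+\Gamma_{\bar I}(Y,\bar\cY)\,.
\end{equation}
Because $N_{IJ}(Y,\bar\cY)Y^J=-\ii[F_I(Y)-\bar F_{IJ}Y^J]$, the stationarity condition itself can be written as
\begin{equation}
\label{eq:id2}
N_{IJ}(Y,\bar\cY)\,Y^J+2\Gamma_I(Y,\bar\cY)=N_{IJ}(\cY,\bar\cY)\,\cY^J\,.
\end{equation}
Its derivative with respect to $\cY^K$ reads $(N+2\Gamma'')_{IJ}\,\partial Y^J/\partial\cY^K=N_{IK}$. Here $\Gamma''$ is the matrix $\Gamma_{IJ}$, and the matrix in parentheses is evaluated at $(Y,\bar\cY)$. On the other hand, \eqref{eq:id1} gives $\partial Y^J/\partial\cY^K=\delta^J{}_K-2N^{JL}D_Kh_L$. Therefore
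\begin{equation}
\label{eq:id3}
\big[(N+2\Gamma'')^{-1}\big]^{JK}(Y,\bar\cY)=N^{JK}-2N^{JL}N^{KM}D_Lh_M\,.
\end{equation}
We substitute \eqref{eq:id1}--\eqref{eq:id3} into \eqref{eq:haesum}, contracting \eqref{eq:id2} with $\bar\cY^I$ for the denominator of the last term. The change of variables $\cY\to Y$ at fixed $\bar\cY$ is invertible. Writing $\bar Y$ for $\bar\cY$, we have proved the following.

\medskip\noindent
\emph{The terms of the Hesse potential that are holomorphic in $\gs$ satisfy the anomaly equations \eqref{eq:g1} and \eqref{eq:hae} at all genera if and only if $\Omega^{(1)}$ has the form \eqref{eq:g1} and}
\begin{equation}
\label{eq:closed}
\Gamma_{\bar I}=\Upsilon\bigg\{\bar\omega^{(1)}_{\bar I}+\ii\alpha\,\bar F_{IJK}\big[(N+2\Gamma'')^{-1}\big]^{JK}
+\beta\,\frac{N_{IJ}Y^J+2\Gamma_I}{\cH^{(0)}+2\bar Y^J\Gamma_J}\bigg\}\,.
\end{equation}

The term quadratic in $h$ has disappeared, since it is generated by the Legendre transform. For $\alpha=\beta=0$ equation \eqref{eq:closed} states that the $\Gamma^{(g)}$ with $g\geq2$ are holomorphic, which is the known Wilsonian result \cite{dW96,CdWM12}.

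We first solve \eqref{eq:closed} for $\beta=0$. Let $\omega=\sum_{g\geq1}\Upsilon^g\omega^{(g)}(Y)$ be holomorphic, with $\omega^{(g)}$ homogeneous of degree $2-2g$, up to a logarithm for $g=1$. Assign to a graph $\gamma$ a weight $\mathsf{w}(\gamma)$ according to the rules
\begin{equation}
\label{eq:rules}
\text{line: }-2N^{IJ}\,,\qquad
\text{$k$-valent vertex: }\ \omega_{I_1\ldots I_k}-\tfrac{\ii}{2}F_{I_1\ldots I_k}\,,\qquad
\text{loop: }-2\alpha\Upsilon\,,
\end{equation}
where the $F$-term is present only for $k\geq3$. A graph is 1PI when it is connected and remains so after any one line is cut. We claim that the general solution is
\begin{equation}
\label{eq:1PI}
\Gamma_\mathrm{1PI}[F,\omega]=\omega+\Upsilon\bar\omega^{(1)}+\alpha\Upsilon\ln\det N+\sum_\gamma\frac{\mathsf{w}(\gamma)}{|\mathrm{Aut}\,\gamma|}\,.
\end{equation}
The sum runs over the 1PI graphs without external legs that have at least one line. Finitely many of them contribute at each order. For instance,
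\begin{equation}
\Gamma^{(2)}_\mathrm{1PI}=\omega^{(2)}+2\alpha N^{IJ}\omega^{(1)}_{IJ}-\ii\alpha^2N^{IJ}N^{KL}F_{IJKL}
+\tfrac23\alpha^2N^{IL}N^{JM}N^{KP}F_{IJK}F_{LMP}\,.
\end{equation}

To prove the claim, note that $\partial_K$ adds an external leg when it acts on a vertex. When it acts on a line, it inserts a trivalent $F$-vertex with an external leg, because
\begin{equation}
\partial_K(-2N^{IJ})=(-2N^{IL})\big(-\tfrac{\ii}{2}F_{KLM}\big)(-2N^{MJ})\,.
\end{equation}
Likewise $\partial_K(\alpha\Upsilon\ln\det N)=-\ii\alpha\Upsilon F_{KLM}N^{LM}$ is the one-loop graph on that vertex, with its symmetry factor $\frac12$. Hence the matrix $\Gamma''$ of \eqref{eq:1PI} is the sum of all 1PI graphs with two labeled legs, including the single vertex $\omega_{JK}$.

The derivative $\partial_{\bar I}$ acts only on the lines of a graph. It marks one of them and replaces it by $2\ii\bar F_I{}^{JK}$. Cutting the marked line removes one loop and leaves a connected graph with two legs. Any line that disconnects this graph must separate the two legs, since the original graph was 1PI. The cut graph is therefore, in a unique way, a chain of 1PI two-leg graphs, and every such chain occurs. With a factor $\frac12$ for the two orientations of the marked line, the derivative of the sum in \eqref{eq:1PI} equals
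\begin{equation}
\tfrac12(-2\alpha\Upsilon)\,2\ii\bar F_I{}^{JK}\big[\Gamma''-2\,\Gamma''N^{-1}\Gamma''+4\,\Gamma''N^{-1}\Gamma''N^{-1}\Gamma''-\cdots\big]_{JK}\,.
\end{equation}
The logarithm contributes $\ii\alpha\Upsilon\bar F_{IJK}N^{JK}$. Together these form the geometric series for the $\alpha$-term of \eqref{eq:closed}, so that \eqref{eq:1PI} is a solution.

Conversely, the right-hand side of \eqref{eq:closed} at order $\Upsilon^g$ involves only the $\Gamma^{(r)}$ with $r<g$. If a solution agrees with \eqref{eq:1PI} below order $g$, the difference at order $g$ is holomorphic and can be absorbed into $\omega^{(g)}$. By induction every solution has the form \eqref{eq:1PI}. The series $\omega$ is unique up to an imaginary constant in $\omega^{(1)}$.

The parameter $\beta$ can be restored exactly. Homogeneity implies $\partial_J\cH^{(0)}=N_{JK}\bar\cY^K$, so that $\bar F_I{}^{JK}\partial_J\cH^{(0)}=0$ and $D_J\partial_K\cH^{(0)}=0$. Hence $h$ solves the anomaly equations if and only if $\hat h=h-\beta\Upsilon\ln\cH^{(0)}$ solves them with $\beta=0$, as was noted in \cite{GKMW}. At fixed $\bar Y=\bar\cY$, put
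\begin{equation}
\Lambda(Y)=N_{IJ}(Y,\bar Y)\,Y^IY^J\,,\qquad P_I=N_{IJ}(\cY,\bar Y)\,\cY^J\,.
\end{equation}
Then $\Lambda(\cY+x)=\Lambda(\cY)+2P_Ix^I+N_{IJ}x^Ix^J-2\ii W(x)$. Thus \eqref{eq:h} states that $4h$ is the difference of the Legendre transforms of $\Lambda+4\Gamma$ and of $\Lambda$, taken at the momentum $2P_I$. Furthermore $\cH^{(0)}=\bar Y^IP_I$, so that
\begin{equation}
\ln\cH^{(0)}=\ext_s\{s\,\bar Y^IP_I-1-\ln s\}\,.
\end{equation}
In the inverse Legendre transform, a term linear in $P$ only shifts the argument $Y$. The general solution of \eqref{eq:closed} is therefore
\begin{equation}
\label{eq:beta}
\Gamma(Y,\bar Y)=\ext_s\Big\{\big(\Gamma_\mathrm{1PI}+\tfrac14\Lambda\big)(Y+2\beta\Upsilon s\bar Y)-\tfrac14\Lambda(Y)-\beta\Upsilon(1+\ln s)\Big\}\,,
\end{equation}
where only the holomorphic argument is shifted, and $s=1/\cH^{(0)}+O(\Upsilon)$.

\section{The anomaly equation from duality}
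\label{sec:duality}

So far the anomaly equation was imposed. The logic of \cite{CdWM14} is the opposite: one adds $\alpha\ln\det N$ to a Wilsonian action, and determines further non-holomorphic terms such that the holomorphic part remains holomorphic under duality. We now carry this out to all orders. We set $\beta=0$, since $\ln\cH^{(0)}$ is by itself a function under duality, and we take $\alpha\neq0$.

Consider expressions of the form
\begin{equation}
\label{eq:ansatz}
\Gamma[F,\omega]=\omega+\Upsilon\bar\omega^{(1)}+\alpha\Upsilon\ln\det N+\sum_\gamma c_\gamma\,(\alpha\Upsilon)^{\ell(\gamma)}\,\gamma\,.
\end{equation}
Here $\gamma$ is any complete contraction, connected or not, of $n_F$ derivatives of $F$ of order at least three and $n_\omega$ derivatives of $\omega$ of order at least one, by means of $n_N\geq1$ factors $N^{IJ}$. Derivatives of $\bar F$ and $\bar\omega$ of this kind would have $\bar m>0$ and cannot occur in $\Gamma$. Homogeneity fixes $\ell=n_N-n_F-n_\omega+1$. We require $\ell\geq1$, so that the action is Wilsonian in the limit $\alpha\to0$. The $c_\gamma$ are arbitrary numbers, which are the same for all $n$, $F$ and $\omega$. A contraction first contributes at order $g=\ell+n_\omega$, and there are finitely many for each $g\geq2$.

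We call \eqref{eq:ansatz} a universal completion. It is covariant when, for all $F$ and $\omega$ and all symplectic rotations near the identity, the transformed $\Gamma$ equals $\Gamma[\tilde F,\tilde\omega]$ for some holomorphic $\tilde\omega$.

\medskip\noindent
\emph{There is precisely one covariant universal completion, namely $\Gamma_\mathrm{1PI}$. Hence, for actions of the form \eqref{eq:ansatz}, duality implies the holomorphic anomaly equation at every genus.}
\medskip

The covariance of $\Gamma_\mathrm{1PI}$ follows from the previous section. The series $h$ transforms as a function, and \eqref{eq:hae} is a tensor equation. The form \eqref{eq:g1} is preserved, with $\tilde\omega^{(1)}=\omega^{(1)}+\alpha\ln\det\mathcal{J}$. The transformed $\Gamma$ therefore solves \eqref{eq:closed} and is again of the form \eqref{eq:1PI}.

Suppose that there is a second covariant completion. Let $\Upsilon^g\delta$ be the lowest-order term by which it differs from $\Gamma_\mathrm{1PI}$. Then $\delta$ is a finite sum of contractions of derivatives of $F$ and $\omega^{(1)}$. By \eqref{eq:h} the two series $h$ also differ by $\Upsilon^g\delta$ in lowest order. Both transform as functions, so the two transformation laws of $\omega$ agree below order $g$. At order $g$ the variation $\tilde\delta-\delta$ equals the difference of the two expressions for $\tilde\omega^{(g)}$. Hence this variation must be holomorphic.

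Consider the rotation $\tilde\cY^I=\cY^I+Z^{IJ}F_J$, $\tilde F_I=F_I$, to first order in the real symmetric matrix $Z$. All factors $\mathcal{J}$ cancel in a complete contraction. Apart from these factors one has
\begin{equation}
N^{IJ}\to N^{IJ}-\ii Z^{IJ}\,,\qquad
\omega^{(1)}_{JK}\to\omega^{(1)}_{JK}-Z^{LM}F_{JKL}\,\omega^{(1)}_M+\alpha Z^{LM}F_{JKLM}\,.
\end{equation}
By repeated differentiation, the other derivatives of $F$ and $\omega^{(1)}$ likewise change by holomorphic contractions with one factor $Z$. Denoting the variation of all these derivatives by $\mathcal{D}_Z$, we have
\begin{equation}
X\equiv\tilde\delta-\delta=-\ii Z^{JK}\frac{\partial\delta}{\partial N^{JK}}+\mathcal{D}_Z\delta\,.
\end{equation}
This is a polynomial in $N^{IJ}$ with holomorphic coefficients. It is holomorphic precisely when
\begin{equation}
\label{eq:Xhol}
\bar F_I{}^{JK}\frac{\partial X}{\partial N^{JK}}=0\,.
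\end{equation}

The derivatives in this identity are constrained by homogeneity, but the constraints can be removed. Take $F=(\cY^0)^2f(z)$ and $\omega^{(1)}=\omega^{(1)}(z)$ with $z^i=\cY^i/\cY^0$. Evaluate \eqref{eq:Xhol} at $\cY=(1,0,\ldots,0)$, with $Z^{0I}=0$ and $f_i(0)=0$. In the limit $\mathrm{Im}\,f(0)\to\infty$ we have $N^{0I}\to0$, while the third and higher derivatives of $F$ do not change. All indices then run over $1,\ldots,n$, and $N^{ij}$, $F_{ijk\ldots}$ and $\omega^{(1)}_{i\ldots}$ take arbitrary values. In a polynomial identity $\bar F_{ijk}$ may be varied independently of $F_{ijk}$. Choosing $\bar F_{ijk}=\zeta_i\zeta_j\zeta_k$ with arbitrary $\zeta$ shows that $\partial X/\partial N^{jk}=0$. Thus $X$ is independent of $N^{-1}$, for unconstrained tensors in any dimension.

Write $\delta=\sum_{j\geq1}\delta_j$, with $\delta_j$ of degree $j$ in $N^{-1}$. Since $\mathcal{D}_Z$ preserves this degree, we obtain
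\begin{equation}
\label{eq:rec}
\ii Z^{JK}\frac{\partial\delta_{j+1}}{\partial N^{JK}}=\mathcal{D}_Z\delta_j\,,\qquad j\geq1\,.
\end{equation}
If $\delta_1$ vanishes, all the $\delta_j$ vanish. The only contraction with $n_N=1$ and $\ell\geq1$ is $\delta_1=a\,\alpha N^{JK}\omega^{(1)}_{JK}$, which occurs for $g=2$. At that order the only term of $\delta_2$ containing $\omega^{(1)}$ is $b\,\alpha N^{JK}N^{LM}F_{JKL}\omega^{(1)}_M$. The part of \eqref{eq:rec} with $j=1$ that is linear in $\omega^{(1)}$ reads
\begin{equation}
\big[\ii b\,Z^{JK}N^{LM}+(\ii b+a)N^{JK}Z^{LM}\big]F_{JKL}\,\omega^{(1)}_M=0\,.
\end{equation}
The two structures are independent in dimension two or higher, so that $a=b=0$. Hence $\delta=0$, which completes the proof.

Note that the condition $\ell\geq1$ excludes the contraction $N^{IJ}\omega_I\omega_J$. A term of this kind is what allows one to rescale $h^{(2)}$, which is the ambiguity in normalization encountered in \cite{CdWM10}.

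\section{The mixed terms}
\label{sec:mixed}

Let $h$ be a solution of the anomaly equations, and let $M$ be any real series of mixed terms with $m+\bar m=2g-2$ at order $\Upsilon^g$. According to section \ref{sec:legendre}, for a given $t$ there is precisely one $\Omega$ such that
\begin{equation}
\label{eq:general}
\cG_t=4\big(h+\bar h-\Upsilon h^{(1)}\big)+M\,.
\end{equation}
All these actions have the same $\Gamma$, and they are duality invariant precisely when $h$ and $M$ are invariant. This describes all invariant actions whose Hesse potential contains $h$.

Two choices stand out. For $t=1$ and $M=0$, the corrections to the Hesse potential consist of the topological string and its conjugate only. This is the possibility raised in \cite{CdWM10}. For $t=0$ and $M=0$ we speak of the minimal action. It reduces to the Wilsonian action $\Omega=\omega+\bar\omega$ when $\alpha=\beta=0$, because $\mathcal{A}_0$ then splits. Its Hesse potential and entropy follow from $h$ alone, by integrating \eqref{eq:flow}.

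A symmetry distinguishes between these choices. In the superconformal formulation, the function that encodes the action scales with $\lambda^2$ under $(Y,\Upsilon)\to(\lambda Y,\lambda^2\Upsilon)$, for complex $\lambda$. The chiral rotation $\lambda=\ii$ keeps $\Upsilon$ real, and covariance under it requires
\begin{equation}
\label{eq:chiral}
\Omega(\ii Y,-\ii\bar Y,-\Upsilon)=-\Omega(Y,\bar Y,\Upsilon)\,.
\end{equation}
A term of type $(m,\bar m)$ acquires the factor $(-1)^g\,\ii^{\bar m-m}=-(-1)^{\bar m}$. Hence \eqref{eq:chiral} holds precisely when only even $m$ and $\bar m$ occur, and we then call $\Omega$ even. Wilsonian actions are even, and so are the terms $\ln\det N$ and $\ln\cH^{(0)}$.

Let $\sigma$ multiply each term by $(-1)^{\bar m}$, which amounts to $\bar\cY\to-\bar\cY$. Acting on the coefficients of $V$, it replaces $\Omega$ by $\sigma\Omega$ and $\bar x$ by $-\bar x$. It follows that $(\sigma\xi,-\sigma\bar\xi)$ solves \eqref{eq:tree} for $\sigma\Omega$ and $-t$, and therefore
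\begin{equation}
\sigma\,\cG_t[\Omega]=\cG_{-t}[\sigma\Omega]\,.
\end{equation}
Thus $\Omega$ is even if and only if $\cG_0$ is even. In particular this property is independent of the duality frame, and the minimal action has it. For an even action the entropy and the Hesse potential are related to all orders by
\begin{equation}
\Sigma(\cY,\bar\cY)=\cH(\cY,-\bar\cY)\,.
\end{equation}

For any action, \eqref{eq:second} gives the leading mixed terms,
\begin{equation}
\label{eq:11}
\cH^{[1,1]}=4\Omega^{[1,1]}+8\mathcal{Q}\,,\qquad
\Sigma^{[1,1]}=4\Omega^{[1,1]}-8\mathcal{Q}\,,\qquad
\mathcal{Q}=\Upsilon^2N^{IJ}h^{(1)}_Ih^{(1)}_{\bar J}\,.
\end{equation}
In the physical domain $\cH^{(0)}$ is negative and the metric $g_{i\bar\jmath}=-\partial_i\partial_{\bar\jmath}\ln\cH^{(0)}$ on the moduli space is positive. The genus-one free energy of the topological string is a function on this space, and for such a function
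\begin{equation}
\mathcal{Q}=\Upsilon^2\,\frac{g^{i\bar\jmath}\,\partial_ih^{(1)}\,\partial_{\bar\jmath}h^{(1)}}{|\cH^{(0)}|}\,.
\end{equation}
This is strictly positive wherever $dh^{(1)}\neq0$, and we arrive at the following conclusion.

\medskip\noindent
\emph{Suppose that $h^{(1)}$ is a non-constant function on the moduli space. Then the Hesse potential and the entropy are never both free of mixed terms. If the action has the chiral symmetry \eqref{eq:chiral}, then $\cH^{[1,1]}=8\mathcal{Q}$ does not vanish, whatever the higher-order terms of the action may be.}
\medskip

The action with $t=1$ and $M=0$ has $\Omega^{[1,1]}=-2\mathcal{Q}$ and thus violates \eqref{eq:chiral}. Since quantum effects may break a chiral symmetry, we give a second argument in the next section that does not rely on it.

\section{Applications to specific models}
\label{sec:models}

We now specialize to the class considered in \cite{CdWM10}, and write $Y$ for the covariant variables. Thus
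\begin{equation}
F=-\frac{Y^1Y^a\eta_{ab}Y^b}{Y^0}\,,\qquad S=-\ii\frac{Y^1}{Y^0}\,,\qquad T^a=-\ii\frac{Y^a}{Y^0}\,,
\end{equation}
with $a,b=2,\ldots,n$. One has $\cH^{(0)}=-|Y^0|^2(S+\bar S)(T+\bar T)^2$, and $\det N$ is proportional to $(S+\bar S)^{n-1}[(T+\bar T)^2]^2$. Put $\epsilon=1/(S+\bar S)$ and $\epsilon_a=(T+\bar T)_a/(T+\bar T)^2$. Inverting $N_{IJ}$ gives, for any function $f$,
\begin{equation}
\label{eq:Ninv}
N^{IJ}f_If_J=\frac1{(Y^0)^2}\Big[\tfrac12\epsilon\,f_af^a+2(\epsilon f_0-f_S)(\epsilon_b\epsilon^bf_0-\epsilon^af_a)\Big]\,,
\end{equation}
where on the right $f_0=Y^0\partial f/\partial Y^0$, $f_S=\partial f/\partial S$ and $f_a=\partial f/\partial T^a$.

We begin with the heterotic $N=4$ models, for which $\Omega=\Omega_k(S,\bar S)$ is linear in $\Upsilon$. On the hyperplane $x^1=\ii Sx^0$ the prepotential $F(Y+x)$ is quadratic in $x$, so that $W$ vanishes there. On this hyperplane both $\partial W/\partial x^I$ and $\Omega_I$ are proportional to $\partial_IS$. By \eqref{eq:Ninv} the vector $N^{IJ}\partial_JS$ is null and lies in the hyperplane. Hence the solution of \eqref{eq:tree} at $t=0$ is proportional to this vector, and $\cG_0=4\Omega_k$ holds exactly. The action used in \cite{CdWM10} is therefore the minimal one. With $\kappa=(S+\bar S)/[|Y^0|^2(T+\bar T)^2]$, equation \eqref{eq:third} gives
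\begin{align}
\cH={}&\cH^{(0)}+4\Omega_k+8\kappa\,|\partial_S\Omega_k|^2\big(1+2\kappa\,\partial_S\partial_{\bar S}\Omega_k\big)\nonumber\\
&+8\kappa^2\big[(\partial_{\bar S}\Omega_k)^2D_S\partial_S\Omega_k+\mathrm{c.c.}\big]+O(\Upsilon^4)\,,
\end{align}
where $D_S=\partial_S+2\epsilon$. This agrees with the third-order result of \cite{CdWM10}.

For these models the mixed term can be confronted with state counting. At $\Upsilon=-64$ one has $4\pi\Omega_k=-\ln[|f^{(k)}(S)|^2(S+\bar S)^{k+2}]$, where $f^{(k)}$ is a cusp form of weight $k+2>0$. At the classical attractor point $|\cH^{(0)}|=\sqrt{Q^2P^2-(Q\cdot P)^2}$, with $Q$ and $P$ the heterotic charges. The large-charge expansion of the dyon degeneracy $d$ was computed by Banerjee, Jatkar and Sen \cite{BJS}. In our notation their equation (3.14) reads
\begin{equation}
\label{eq:BJS}
\frac{\ln d}{\pi}=|\cH^{(0)}|+4\Omega_k+\mathrm{const}
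+\frac1{|\cH^{(0)}|}\Big[\frac{k+2}{2\pi^2}-8(S+\bar S)^2|\partial_S\Omega_k|^2\Big]+\cdots\,.
\end{equation}
The last term in the brackets yields precisely $-8\mathcal{Q}$. Now allow arbitrary higher-order terms in the action, and require that $\Sigma$ reproduces \eqref{eq:BJS}. Then \eqref{eq:11} implies
\begin{equation}
\cH^{[1,1]}=\frac1{|\cH^{(0)}|}\Big[\frac{k+2}{2\pi^2}+8(S+\bar S)^2|\partial_S\Omega_k|^2\Big]>0\,.
\end{equation}
The term containing $\partial_S\Omega_k$ is the one predicted by the minimal action. The other term requires a non-zero $\Omega^{[1,1]}$, but it has the same sign and cannot cancel it. Hence the Hesse potential cannot coincide with the topological string if $\pi\Sigma$ is to equal the statistical entropy at this order.

Next we construct invariant actions for the $N=2$ models. Assume that there is a holomorphic function $\Psi(Y)$, homogeneous of degree $\nu\neq0$, whose modulus is invariant under the duality group. Let $h^{(1)}$ be invariant and of the form \eqref{eq:g1}. We stay away from the zeros of $\Psi$ and the singularities of $\omega^{(1)}$. The one-form
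\begin{equation}
E=\partial\ln\big(|\Psi|^2\,|\cH^{(0)}|^{-\nu}\big)
\end{equation}
on the moduli space is invariant. Its components equal $-\nu\epsilon$ and $-2\nu\epsilon_a$, up to holomorphic functions. By \eqref{eq:h} and \eqref{eq:1PI}, each $h^{(g)}$ with $g\geq2$ is a polynomial in $N^{IJ}$ with holomorphic coefficients, and it does not depend on $\beta$ at fixed $\omega$. By \eqref{eq:Ninv} it is then a polynomial in the components of $E$. This kind of polynomial structure is familiar from \cite{YY,GKMW}.

The coefficients of this polynomial are unambiguous, because $\bar\partial E$ is a non-zero multiple of the metric, so that the components of $E$ vary independently at fixed $Y$. We may therefore define the holomorphic functions
\begin{equation}
\varphi^{(g)}=h^{(g)}\big\vert_{E=0}\,,\qquad g\geq2\,.
\end{equation}
Each $\varphi^{(g)}$ equals $\omega^{(g)}$ plus an expression in the $\omega^{(r)}$ with $r<g$. Hence there is precisely one solution $h$ for every sequence $\varphi^{(g)}$. Dualities act linearly on the components of $E$, with holomorphic coefficients, so they map the $\varphi^{(g)}$ of a solution to those of the transformed solution. It follows that $h$ is invariant if and only if all the $\varphi^{(g)}$ are. Combining this with \eqref{eq:general}, we obtain our last result.

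\medskip\noindent
\emph{The invariant actions with the given first-order term, whose Hesse potential satisfies the anomaly equation at all genera, are in one-to-one correspondence with the following data: an invariant holomorphic function $\varphi^{(g)}$ of degree $2-2g$ for each $g\geq2$, and an invariant real series $M$ of mixed terms. In particular, the choice $\varphi^{(g)}=0$, $M=0$ at $t=0$ gives such an action to all orders.}
\medskip

For the FHSV model \cite{FHSV}, which has $n=11$, the first-order term used in \cite{CdWM10} is of the form \eqref{eq:g1} with
\begin{equation}
\alpha=\frac1{512\pi}\,,\qquad\beta=2\alpha\,,\qquad
\omega^{(1)}=\alpha\ln\frac{\eta^{24}(2S)\,\Phi(T)}{(Y^0)^2}\,,
\end{equation}
where $\Phi$ is the automorphic form of weight four of \cite{Borcherds}. The value of $\beta$ is the one required for $\chi_\mathrm{E}=0$, and we can take $\Psi=(Y^0)^{-4}\eta^8(2S)\Phi(T)$. The S- and T-duality conditions, solved to second order in \cite{CdWM08}, thus have solutions to all orders whose Hesse potential satisfies the full anomaly equation.

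For the Wilsonian action of the STU model \cite{SV,CdWM19} one has $\alpha=\beta=0$ and
\begin{equation}
\omega^{(1)}=\frac{\ln\Psi}{128\pi}\,,\qquad
\Psi=\frac{\vartheta_2^2(S)\,\vartheta_2^2(T)\,\vartheta_2^2(U)}{Y^0}\,.
\end{equation}
The minimal action is then harmonic. This proves that the iteration of \cite{CdWM19} can be continued to all orders, as was assumed there. It was also suggested there that the dualities determine the action uniquely. The duality conditions by themselves do not. For example, $\varphi^{(3)}$ can be any multiple of $(Y^0)^{-4}I^{(2)}(S)I^{(2)}(T)I^{(2)}(U)$, with $I^{(2)}$ the modular form of weight four used in that paper, and no obstruction arises at any higher order.

To summarize, the non-holomorphic structure of the topological string is contained in the Hesse potential at every genus, and for actions of the form \eqref{eq:ansatz} it is a consequence of duality. Two sets of data are not fixed by these arguments. The holomorphic functions $\varphi^{(g)}$ require boundary conditions, as they do for the topological string. The invariant series $M$, which measures the departure from the minimal action, requires further information about the effective action or the microscopic degeneracies.

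\end{document}
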